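\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\affn}{\widehat{\mathfrak{n}}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Vk}{V^k(\mathfrak{g})}
\newcommand{\Irr}[1]{\mathbf{L}_{#1}}
\newcommand{\Weyl}[1]{\mathbf{V}_{#1}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
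\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Associated varieties and $W$-algebras: a short proof]
{A short proof of Arakawa's theorems on associated varieties
and $C_2$-cofiniteness of $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Arakawa.
First, we show that Drinfeld-Sokolov reduction restricts the $C_2$-quotient
of a module to the Slodowy slice, using only the right exactness of the
reduction.
Second, we compute the associated varieties of the $G$-integrable admissible
representations from their singular vectors. One argument, the same in all
types, excludes both the nonzero semisimple elements (the Feigin-Frenkel
conjecture) and the nilpotent orbits that are too large.
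Third, we deduce the $C_2$-cofiniteness of the corresponding simple
$W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{Ara15} has three main results, of which the last is a
consequence of the other two. Our purpose is to prove all three, in their
original generality, by elementary means.

Fix a complex simple Lie algebra $\g$, with simply connected group $G$ and
affinization $\affg$. A nilpotent element $f\in\g$, a good grading for $f$ and
a level $k\in\C$ determine the Drinfeld-Sokolov reduction functor $H^0_f$
\cite{FKW92,KRW03}. It takes the category $\KL_k$ of graded
$G[[t]]$-integrable $\affg$-modules of level $k$ to modules over the
$W$-algebra $\W^k(\g,f)$.

The first result describes the effect of this functor on associated varieties.
If $M\in\KL_k$ is finitely generated and $\Sl$ is the Slodowy slice at $f$,
then
\begin{align}\label{eq:first}
X_{H^0_f(M)}\cong X_M\cap\Sl
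\end{align}
as schemes (Theorem \ref{Th:reduction}).

The second concerns a $G$-integrable admissible representation $\Irr\lam$ whose
level $k$ has denominator $u$. Let $r^\vee$ be the lacing number of $\g$, and
let $\pi_{\theta_s}$ be the irreducible representation whose highest weight is
the highest short root. As a set,
\begin{align}\label{eq:second}
X_{\Irr\lam}=
\begin{cases}
\{x\in\g;\ (\ad x)^{2u}=0\}&\text{if }(u,r^\vee)=1,\\
\{x\in\g;\ \pi_{\theta_s}(x)^{2u/r^\vee}=0\}&\text{otherwise}
\end{cases}
\end{align}
(Theorem \ref{Th:admissible}). In particular $X_{\Irr\lam}$ lies in the
nilpotent cone, as Feigin and Frenkel conjectured. It is the closure of one
nilpotent orbit $\Orb[k]$.

The third states that $H^0_f(\Irr\lam)$ is nonzero and $C_2$-cofinite exactly
when $f\in\Orb[k]$, and that the simple $W$-algebra $\W_k(\g,f)$ is then
$C_2$-cofinite (Theorem \ref{Th:cofinite}).

\smallskip

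In \cite{Ara15}, formula \eqref{eq:first} is derived from a cohomology
vanishing theorem on arc spaces. The hard step is the convergence of the
spectral sequence of the Li filtration for an arbitrary module; see
\cite{GJ25} for a recent treatment of such convergence questions.
We observe that this step can be avoided. There is an evident map from the
$C_2$-quotient of $H^0_f(M)$ to the restriction to $\Sl$ of the $C_2$-quotient
of $M$. Both are right exact functors of $M$, so it is enough to consider
induced modules. For these, the decomposition of the BRST complex due to
de Boer and Tjin \cite{dBT94} and Kac and Wakimoto \cite{KW04} leaves only
finite-dimensional linear algebra. The vacuum case is a theorem of De Sole and
Kac \cite{DSK06}. We obtain right exactness by dimension shifting, following
\cite{AM12,Ara15}.

The proof of \eqref{eq:second} in \cite{Ara15} has two stages.
Nilpotency is reduced to the vacuum module by \cite{MF99}, and then to the case
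of $\mf{sl}_2$ \cite{FM97} by semi-infinite restriction, which rests on the
two-sided BGG resolution \cite{Ara14}. The nilpotent orbits that occur are then
found from \eqref{eq:first}, the vanishing theorem, a character computation
and a case-by-case lemma on roots.
We replace both stages by two lemmas about the singular vector $v$ of the
vacuum module $\Vk$. To a semisimple or nilpotent element $\xi$ outside the
right-hand side of \eqref{eq:second} we attach two finite-dimensional
subalgebras $\mf a_>$ and $\mf a_0$ of $t^{-1}\g[t^{-1}]$.
Lemma \ref{Lem:singular} shows that $v$ is congruent modulo $\mf a_>\Vk$ to a
nonzero element of $U(\mf a_0)\vac$. Lemma \ref{Lem:point} shows that such a
relation excludes $\xi$ from the associated variety. No cohomology is involved,
and \eqref{eq:first} is not used.

Lemma \ref{Lem:singular} is a weak form of the freeness theorem
\cite[Theorem 3.2]{Ara04}, and its proof uses Arkhipov's twisting functor for
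one simple root. The idea behind Lemma \ref{Lem:point} is a linearized form of
the formal Darboux decomposition that Losev \cite{Los10} used for finite
$W$-algebras. The images of singular vectors in the $C_2$-algebra were shown
to be nonzero in \cite{AJM21}. Their zeros have recently been studied through
the Casimir connection, at semisimple points in \cite{ADS26} and in type $A$
in \cite{Jin26}. Those two papers treat non-admissible levels and quote
\eqref{eq:first} and \eqref{eq:second} from \cite{Ara15}.

Our proofs use no result of \cite{Ara15}. Besides standard facts on the BRST
complex and on Slodowy slices, we quote Kac and Wakimoto's description of
admissible modules, stated in \S\ref{sub:KW}. To see that the explicit set in
\eqref{eq:second} has a dense orbit we use the same finite-dimensional results
\cite{CM93,Geo04} as \cite{Ara15}. The vanishing of $H^i_f(M)$ for $i<0$, which
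\cite{Ara15} obtains on the way to \eqref{eq:first}, is neither needed nor
reproved here.

\subsection*{Notation}
We work over $\C$ and identify $\g$ with $\g^*$ by the normalized invariant
form $(\ |\ )$, so that $\Sym(\g)=\C[\g]$. We fix a Cartan subalgebra $\h$ and
simple roots $\alpha_1,\dots,\alpha_l$. An element of $\h$ is \emph{dominant}
if all $\alpha_i$ take real nonnegative values on it. The centralizer of
$\xi\in\g$ is $\g^\xi$. We put $\affg=\g[t,t^{-1}]\oplus\C K\oplus\C D$ and
$x_{(n)}=xt^n$, with $[D,x_{(n)}]=nx_{(n)}$. Fields are written
$a(z)=\sum_n a_{(n)}z^{-n-1}$, and the $a_{(n)}$ with $n<0$ are called
\emph{creation operators}.

\section{Associated varieties and the order filtration}

After recalling the definitions, we introduce a filtration that will be used
in both of the later sections.

\subsection{Associated varieties}
For a module $M$ over a vertex algebra $V$, let $C_2(M)$ be the span of the
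vectors $a_{(-2)}m$, and put $\bar M=M/C_2(M)$. The functor $M\mapsto\bar M$ is
right exact. The $(-1)$-st product makes $R_V=\bar V$ a commutative algebra and
$\bar M$ an $R_V$-module. When both are finitely generated, the
\emph{associated variety} \cite{Ara12} is
\begin{align*}
X_M=\Spec (R_V/\Ann\bar M).
\end{align*}
One calls $M$ \emph{$C_2$-cofinite} if $\dim\bar M<\infty$, that is, if $X_M$
is finite.

\subsection{The category $\KL_k$ and induced modules}
An object of $\KL_k$ is a $\affg$-module of level $k$ on which $-D$ is
semisimple, with finite-dimensional eigenspaces and with eigenvalues in a
finite union of sets $d+\Z_{\geq0}$. We call these eigenvalues \emph{degrees}.
For a module $E$ over $\g[t]\oplus\C K\oplus\C D$ with the same properties, put
\begin{align*}
P(E)=U(\affg)\otimes_{U(\g[t]\oplus\C K\oplus\C D)}E\in\KL_k.
\end{align*}
Thus $P(\C)=\Vk$ is the universal affine vertex algebra.

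For $M\in\KL_k$ we have $C_2(M)=t^{-2}\g[t^{-1}]M$. So $\bar M$ is a graded
$G$-equivariant $\C[\g]$-module, on which $x\in\g$ acts as $x_{(-1)}$. If $M$
is finitely generated, then $X_M$ is a closed $G$-stable cone in $\g$.
We have $\overline{P(E)}=\C[\g]\otimes E$, and evaluation at $\xi\in\g$ gives a
map $\ev_\xi:P(E)\to E$. If $\dim E<\infty$ and $N\subset P(E)$ is a submodule,
Nakayama's lemma gives
\begin{align}\label{eq:fiber}
\xi\in X_{P(E)/N}\iff \ev_\xi(N)\neq E.
\end{align}

\subsection{The order filtration}\label{sub:order}
Let $A$ be a finite-dimensional Lie superalgebra. Suppose that operators
$a_{(m)}$ ($m\in\Z$), linear in $a\in A$, act on a space $B$ and satisfy
\begin{align}\label{eq:relations}
[a_{(m)},b_{(n)}]=[a,b]_{(m+n)}+m\,\kappa(a,b)\,\delta_{m+n,0}
+\omega(a,b)\,\delta_{m+n,-1}
\end{align}
for some bilinear forms $\kappa$ and $\omega$. The creation operators give an
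action of $A_-=t^{-1}A[t^{-1}]$. Suppose also that $B=U(A_-)\otimes E$, where
the subspace $E$ is stable under all $a_{(m)}$ with $m\geq0$.

We give $a_{(m)}$ the \emph{order} $-m-\frac12$, and a product of such
operators the sum of the orders of its factors. For $p\in\frac12\Z$, let $F^pB$
be spanned by the products of creation operators of order at least $p$, applied
to $E$. The order of a nonzero vector is the largest $p$ for which it lies in
$F^pB$, and its \emph{symbol} is its class in $F^pB/F^{p+1/2}B$.

\begin{Lem}\label{Lem:order}
Fix a basis of $A$ and any ordering of the resulting basis of $A_-$.
\begin{enumerate}
\item The PBW monomials of order at least $p$, applied to a basis of $E$, form
a basis of $F^pB$. Hence $\gr B=\Sym(A_-)\otimes E$.
\item We have $a_{(m)}F^pB\subset F^{p-m-1/2}B$. On $\gr B$ the operator
$a_{(m)}$ is multiplication by $at^m$ if $m<0$, and it is the derivation
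$bt^{-n}\mapsto\omega(a,b)\delta_{n,m+1}$ of $\Sym(A_-)$ if $m\geq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply any product of operators to a vector of $E$, and rewrite the result in
the PBW basis by means of \eqref{eq:relations}. Replacing two adjacent factors
by the first, second or third term of \eqref{eq:relations} raises the order by
$\frac12$, $1$ or $0$, respectively. Absorbing a factor $a_{(m)}$ with $m\geq0$
into $E$ also raises the order. So the order never drops, and the terms of
unchanged order are computed as if $[\ ,\ ]$, $\kappa$ and the action on $E$
were zero.
\end{proof}

\section{Drinfeld-Sokolov reduction and Slodowy slices}

This section proves \eqref{eq:first}. There is no restriction on the level.

\subsection{The BRST complex}
Let $\{e,h,f\}$ be an $\mf{sl}_2$-triple, and let
$\g=\bigoplus_{j\in\frac12\Z}\g_j$ be a good grading for it, defined by
$\ad x_0$. This means that $e\in\g_1$, $h\in\g_0$, $f\in\g_{-1}$, and that
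$\ad f:\g_j\to\g_{j-1}$ is injective for $j\geq\frac12$ and surjective for
$j\leq\frac12$. Then $\g^f\subset\g_{\leq0}$. The form pairs $\g^f$ perfectly
with $\g^e$, so $\g^e\subset\g_{\geq0}$. Put
\begin{align*}
\chi=(f|\,\cdot\,),\qquad \n=\g_{>0},\qquad \Sl=f+\g^e .
\end{align*}
We have $\C[\Sl]=\Sym(\g^f)$. An element $x\in\n$ restricts on $\Sl$ to the
constant $\chi(x)$, and an element of $\g_{\leq0}$ restricts to an element of
$\g^f\subset\Sym(\g^f)$.

Choose a basis $u_i\in\g_{j_i}$ of $\n$, with
$[u_i,u_j]=\sum_r c_{ij}^ru_r$. Let $\mathcal F$ be the free field vertex
superalgebra with even generators $\phi_x$, linear in $x\in\g_{1/2}$, and odd
generators $\psi_i,\psi_i^*$, whose nontrivial operator products are
\begin{align*}
\phi_x(z)\phi_{x'}(w)\sim\frac{-\chi([x,x'])}{z-w},\qquad
\psi_i(z)\psi^*_j(w)\sim\frac{\delta_{ij}}{z-w}.
\end{align*}
We define $\phi_x$ and $\psi_x$ for all $x\in\g$ by linearity, with
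$\psi_{u_i}=\psi_i$, after projecting $x$ to $\g_{1/2}$ and to $\n$
respectively. For $M\in\KL_k$, the BRST complex \cite{KRW03} is
$C(M)=M\otimes\mathcal F$, where $\psi_i^*$ and $\psi_i$ have cohomological
degrees $1$ and $-1$. Its differential $Q$ is the residue of\footnote{This is
the complex of \cite{KRW03} for $-f$. The sign is immaterial, because
$\exp(\pi\sqrt{-1}x_0)\in G$ preserves the grading and sends $f$ to $-f$.}
\begin{align}\label{eq:Q}
\sum_i\bigl(u_i(z)+\phi_{u_i}(z)-\chi(u_i)\bigr)\psi_i^*(z)
-\frac12\sum_{i,j,r}c_{ij}^r\,\psi_i^*(z)\psi_j^*(z)\psi_r(z).
\end{align}
It satisfies $[Q,a_{(n)}]=(Qa)_{(n)}$ for $a\in C(\Vk)$. The cohomology
$H_f^\bullet(M)$ is therefore a module over the vertex algebra
$\W^k(\g,f)=H^0_f(\Vk)$.

We need two more gradings of $C(M)$. The \emph{weight} is given by $-D-x_0$ on
$M$, and $\phi_x,\psi_i,\psi_i^*$ have conformal weights $\frac12,1-j_i,j_i$.
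The \emph{degree} is given by $-D$ on $M$, and these fields have conformal
weights $\frac12,1,0$. By \eqref{eq:Q}, $Q$ preserves the weight and does not
raise the degree.

\subsection{The comparison map}
Write $\bar M|_\Sl=\C[\Sl]\otimes_{\C[\g]}\bar M$. Let
\begin{align*}
\pi_M:C(M)\to\bar M|_\Sl
\end{align*}
be the tensor product of the projection $M\to\bar M|_\Sl$ with the functional
on $\mathcal F$ that sends the vacuum to $1$ and kills the images of the
creation operators of the generators. This functional is an algebra
homomorphism on $R_{\mathcal F}$. Hence, for $a\in C(\Vk)$ and $c\in C(M)$,
\begin{align}\label{eq:pi}
\pi_M(a_{(-1)}c)=\pi_{\Vk}(a)\,\pi_M(c),\qquad
\pi_M(a_{(-n)}c)=0\quad(n\geq2).
\end{align}

We have $\pi_M\circ Q=0$. Indeed, in each summand of \eqref{eq:Q} the factors
supercommute, because $c_{ij}^r=0$ for $r\in\{i,j\}$. Each factor is the field
of a vector killed by $\pi_{\Vk}$. Every term of the residue contains a
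creation operator of one of the factors; move it to the left and apply
\eqref{eq:pi}.

Thus $\pi_M$ induces a map
\begin{align*}
\bar\pi_M:\overline{H^0_f(M)}\to\bar M|_\Sl,
\end{align*}
natural in $M$. For $M=\Vk$ it is an algebra homomorphism
$R_{\W^k(\g,f)}\to\C[\Sl]$, and in general it is linear over this homomorphism.

\subsection{The case of induced modules}

\begin{Pro}\label{Pro:induced}
Let $P=P(E)$. Then $H^i_f(P)=0$ for $i\neq0$, and $\bar\pi_P$ is bijective.
If $\dim E<\infty$, the weights of $H^0_f(P)$ lie in a finite union of sets
$d+\frac12\Z_{\geq0}$.
\end{Pro}

\begin{proof}
The module $E$ is a union of finite-dimensional submodules, and all our
functors commute with direct limits. So we may assume that $\dim E<\infty$.

\emph{Step 1: a smaller complex.} This step follows \cite{dBT94,KW04}.
For $x\in\g$ put $J^x=x+\sum_i{:}\psi_{[x,u_i]}\psi_i^*{:}$. Let $A$ be the
span of the $J^x$ with $x\in\g_{\leq0}$, the $\phi_x$ and the $\psi_i^*$.
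The Wick formula shows that the modes of these fields satisfy relations of the
form \eqref{eq:relations}, and that
\begin{align}
&Q\psi_i=J^{u_i}+\phi_{u_i}-\chi(u_i),\qquad
Q\psi_r^*=-\tfrac12\sum_{i,j}c_{ij}^r\psi_i^*\psi_j^*,\notag\\
&Q\phi_x=-\sum_i\chi([u_i,x])\psi_i^*\qquad(x\in\g_{1/2}),\label{eq:Qgen}\\
&QJ^x=\sum_i\Bigl(\chi([u_i,x])\psi_i^*
+{:}\psi_i^*\bigl(J^{[u_i,x]_{\leq0}}-\phi_{[u_i,x]}\bigr){:}
+b_i(x)\,\partial\psi_i^*\Bigr)\qquad(x\in\g_{\leq0}),\notag
\end{align}
where the $b_i(x)$ are constants and the subscript $\leq0$ denotes projection
to $\g_{\leq0}$; see \cite[\S\S2,\,4]{KW04}.

Regard $E$ as the subspace $E\otimes\vac$ of $C(P)$. It is stable under the
nonnegative modes of $A$, and
\begin{align}\label{eq:QE}
Qm=\sum_i\sum_{n\geq0}(\psi_i^*)_{(-n-1)}(u_i)_{(n)}m\qquad(m\in E).
\end{align}
Hence $B=B(E):=U(A_-)E$ is a subcomplex of $C(P)$.
The creation operators of the $\psi_i$ and the $Q\psi_i$ span a Lie
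superalgebra $\mf k$, which is an acyclic complex under $[Q,\,\cdot\,]$.
So $U(\mf k)$, which is isomorphic to $\Sym(\mf k)$ as a complex, has
cohomology $\C$.

With respect to the PBW filtration of $P$, the operators $J^x_{(-n)}$ and
$(Q\psi_i)_{(-n)}$ have leading terms $x_{(-n)}$ and $(u_i)_{(-n)}$.
Therefore the action map $U(\mf k)\otimes U(A_-)\otimes E\to C(P)$ is
bijective. It follows that $B=U(A_-)\otimes E$ and that
$C(P)\cong U(\mf k)\otimes B$ as complexes. Thus
$H_f^\bullet(P)=H^\bullet(B)$. The elements of $A$ have positive weights. So
the weight spaces of $B$ are finite-dimensional, and the last assertion of the
proposition holds.

\emph{Step 2: its cohomology.} Give $B$ the order filtration. The formula for
the modes of a normally ordered product, together with Lemma \ref{Lem:order},
gives
\begin{align}\label{eq:modes}
w_{(n)}F^{p'}B\subset F^{p+p'-n-1}B\qquad\text{for }w\in F^pB(\C).
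\end{align}
The quadratic terms and the derivatives in \eqref{eq:Qgen} lie in $F^1B(\C)$,
and \eqref{eq:QE} lies in $F^{1/2}B$. So $Q$ preserves the filtration. On
$\gr B=\Sym(A_-)\otimes E$ it induces the derivation given by the linear map
\begin{align*}
A\to A,\qquad J^x-\phi_{x'}\mapsto\sum_i\bigl(u_i\,|\,[x+x',f]\bigr)\psi_i^*,
\qquad\psi_i^*\mapsto0,
\end{align*}
where $x\in\g_{\leq0}$ and $x'\in\g_{1/2}$. Since the grading is good, this map
sends the even part of $A$ onto the odd part, with kernel $\g^f$. Hence the
cohomology of $\gr B$ is $\Sym(t^{-1}\g^f[t^{-1}])\otimes E$, placed in
cohomological degree $0$. The filtration is finite on each weight space, and
$B$ has no terms of negative cohomological degree. We conclude that
$H^i_f(P)=0$ for $i\neq0$, and that $H^0_f(P)$ is a subspace of $B$ with
\begin{align}\label{eq:grH}
\gr H^0_f(P)=\Sym(t^{-1}\g^f[t^{-1}])\otimes E .
\end{align}

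\emph{Step 3: the $C_2$-quotient.} Take bases $\{x_a\}$ of $\g^f$ and $\{m_b\}$
of $E$, homogeneous for the weight. By \eqref{eq:grH} there are homogeneous
cocycles $W^a\in J^{x_a}+F^1B(\C)$ and $\tilde m_b\in m_b+F^{1/2}B$.
By \eqref{eq:modes} and \eqref{eq:grH}, $H^0_f(P)$ is spanned by the ordered
monomials $W^{a_1}_{(-n_1)}\cdots W^{a_r}_{(-n_r)}\tilde m_b$ with
$n_1\geq\dots\geq n_r\geq1$. So its $C_2$-quotient is spanned by the vectors
\begin{align*}
W^{a_1}_{(-1)}\cdots W^{a_r}_{(-1)}\tilde m_b,\qquad a_1\leq\dots\leq a_r.
\end{align*}
By \eqref{eq:pi}, $\pi_P$ kills a PBW monomial of $B$ unless all its factors
have the form $J^x_{(-1)}$. Hence it maps $F^pB$ into
$\Sym^{\geq2p}(\g^f)\otimes E$, and it sends the displayed vector to
$x_{a_1}\cdots x_{a_r}\otimes m_b$ plus terms of higher polynomial degree and
the same weight. These images form a basis of
$\bar P|_\Sl=\Sym(\g^f)\otimes E$, whose weight spaces are finite-dimensional.
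Thus $\bar\pi_P$ carries a spanning family to a basis.
\end{proof}

By \eqref{eq:grH}, $\W^k(\g,f)$ has nonnegative weights and its weight zero
space is $\C\vac$. So it has a unique simple graded quotient $\W_k(\g,f)$.

\subsection{Right exactness}

\begin{Pro}\label{Pro:right}
For $M\in\KL_k$ and $i>0$ we have $H^i_f(M)=0$. Hence $H^0_f$ is right exact on
$\KL_k$.
\end{Pro}

\begin{proof}
After splitting $M$ into a direct sum and shifting $D$, we may assume that its
degrees lie in $\Z_{\geq0}$. Define $N_0=M$ and
$N_{j+1}=\ker(P(N_j)\to N_j)$. The map $P(N_j)\to N_j$ is bijective in the
lowest degree, so $N_j$ and $C(N_j)$ have degrees at least $j$.
By Proposition \ref{Pro:induced}, the connecting maps
\begin{align*}
H^i_f(M)\to H_f^{i+1}(N_1)\to H_f^{i+2}(N_2)\to\cdots
\end{align*}
are injective. Since $Q$ does not raise the degree, a class represented in
degrees at most $d$ is sent to classes represented in degrees at most $d$. Its
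image in $H_f^{i+j}(N_j)$ is therefore zero for $j>d$.
\end{proof}

\subsection{The associated variety of the reduction}

\begin{Th}\label{Th:reduction}
For every $M\in\KL_k$, the map
$\bar\pi_M:\overline{H^0_f(M)}\to\bar M|_\Sl$ is an isomorphism of modules over
$R_{\W^k(\g,f)}\cong\C[\Sl]$. If $M$ is finitely generated, then
$X_{H^0_f(M)}$ is the scheme-theoretic intersection $X_M\cap\Sl$.
\end{Th}

\begin{proof}
Let $N=\ker(P(M)\to M)$, so that $P(N)\to P(M)\to M\to0$ is exact. The source
and the target of $\bar\pi$ are right exact functors, and $\bar\pi$ is
bijective on $P(N)$ and $P(M)$. So it is bijective on $M$.

It remains to compare annihilators. The action map $a:G\times\Sl\to\g$ is
smooth (see \cite[\S2]{GG02}), hence flat. By equivariance,
$a^*\bar M\cong\C[G]\otimes\bar M|_\Sl$. The annihilator of a finitely
generated module commutes with flat base change, so $\Ann\bar M$ generates the
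ideal $\C[G]\otimes\Ann(\bar M|_\Sl)$. Restricting to $\{1\}\times\Sl$, we find
that $\Ann(\bar M|_\Sl)$ is the image of $\Ann\bar M$ in $\C[\Sl]$.
\end{proof}

\begin{Co}\label{Co:reduction}
Let $M\in\KL_k$ be finitely generated.
\begin{enumerate}
\item $H^0_f(M)\neq0$ if and only if $f\in X_M$.
\item Suppose that $X_M$ is, as a set, the closure of a nilpotent orbit $\Orb$.
Then $H^0_f(M)$ is nonzero and $C_2$-cofinite if and only if $f\in\Orb$.
\end{enumerate}
\end{Co}

\begin{proof}
(1) The module $M$ is a quotient of some $P(E)$ with $\dim E<\infty$. By
Propositions \ref{Pro:induced} and \ref{Pro:right}, the weights of $H^0_f(M)$
are bounded below. The operators $a_{(-2)}$ with $a\in\W^k(\g,f)$ raise the
weight. So $H^0_f(M)$ is nonzero if and only if its $C_2$-quotient is nonzero,
that is, if and only if $X_M$ meets $\Sl$. Now let $s\in\C^*$ act on $\g_j$ by
$s^{2+2j}$. This action preserves $X_M$ and contracts $\Sl$ to $f$. So $X_M$
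meets $\Sl$ exactly when it contains $f$.

(2) Let $f\in\overline\Orb$. The map $a$ is smooth of relative dimension
$\dim\g^f$, and $a^{-1}(\overline\Orb)=G\times(\overline\Orb\cap\Sl)$. Hence
$\dim(\overline\Orb\cap\Sl)=\dim\Orb-\dim G.f$, which is zero if and only if
$f\in\Orb$.
\end{proof}

\section{Admissible representations and $C_2$-cofinite $W$-algebras}

We now prove \eqref{eq:second}, treating associated varieties as sets. The
previous section is used only in \S\ref{sub:cofinite}.

\subsection{Admissible representations}\label{sub:KW}
A real root $\alpha$ of $\affg$ is \emph{integral} for a weight $\lam$ if
$\lam(\alpha^\vee)\in\Z$. Let $\hat\rho$ be the affine Weyl vector. The weight
$\lam$ is \emph{admissible} if its integral roots span the same rational space
as all roots, and $(\lam+\hat\rho)(\alpha^\vee)>0$ for every positive integral
root $\alpha$. The level $k$ is admissible if $k\Lambda_0$ is. Let $Adm_+^k$ be
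the set of admissible weights of level $k$ whose restriction to $\h$ is
dominant integral. For $\lam\in Adm_+^k$, let $\Irr\lam$ be the irreducible
module of highest weight $\lam$, let $E_\lam$ be its component of lowest
degree, and let $\Weyl\lam=P(E_\lam)$ be the Weyl module. The simple affine
vertex algebra is $V_k(\g)=\Irr{k\Lambda_0}$.

Fix an admissible level $k$. It is rational; let $u$ be its denominator. Let
$\theta$ and $\theta_s$ be the highest root and the highest short root, and let
$\delta$ be the minimal positive imaginary root. Put
\begin{align*}
(\gamma,q)=
\begin{cases}
(\theta,\,u)&\text{if }(u,r^\vee)=1,\\
(\theta_s,\,u/r^\vee)&\text{otherwise,}
\end{cases}
\qquad\quad \beta=-\gamma+q\delta .
\end{align*}
We use two results of Kac and Wakimoto, valid for every $\lam\in Adm_+^k$.
\begin{itemize}
\item[(KW1)] The positive integral roots of $\lam$ have simple roots
$\alpha_1,\dots,\alpha_l,\beta$ \cite{KW89,KW08}.
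\item[(KW2)] The kernel $N_\lam$ of $\Weyl\lam\to\Irr\lam$ is generated by a
nonzero singular vector $v_\lam$ of weight $\lam-n_\lam\beta$, where
$n_\lam=(\lam+\hat\rho)(\beta^\vee)>0$ \cite{KW88}.
\end{itemize}
In \cite{KW88} the maximal submodule of the Verma module is shown to be
generated by the singular vectors attached to the simple integral roots. This
gives (KW2), because $\Weyl\lam$ is the quotient by those attached to
$\alpha_1,\dots,\alpha_l$, and $\Weyl\lam\neq\Irr\lam$ by the character formula
of the same paper. Note that $t\g[t]$ kills $U(\g)v_\lam$, so that
\begin{align}\label{eq:N}
N_\lam=U(t^{-1}\g[t^{-1}])\,U(\g)v_\lam .
\end{align}

Let $\pi_\gamma$ be the irreducible representation of $\g$ with highest weight
$\gamma$, and put
\begin{align*}
\Nil[k]=\{x\in\g;\ \pi_\gamma(x)^{2q}=0\}.
\end{align*}
This is the right-hand side of \eqref{eq:second}, and it consists of nilpotent
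elements. After conjugation, a nilpotent element $f$ belongs to a triple
$\{e,h,f\}$ with $h$ dominant. The largest Jordan block of $\pi_\gamma(f)$ then
has size $\gamma(h)+1$, so
\begin{align}\label{eq:height}
f\in\Nil[k]\iff\gamma(h)<2q .
\end{align}

\begin{Th}\label{Th:admissible}
For every admissible level $k$ and every $\lam\in Adm_+^k$ we have
$X_{\Irr\lam}=\Nil[k]$.
\end{Th}

The proof is given in \S\ref{sub:proof}, after three lemmas.

\subsection{Singular vectors and non-integral roots}
Let $R$ be a conjugate of the set of positive roots of $\affg$ under the affine
Weyl group, and let $\affn_R$ be the sum of the corresponding root spaces. Let
$y\in\h$ be real on all roots. Put
\begin{align*}
\Phi=\{\alpha\in R;\ \alpha(D+y)<0\},\qquad
\mf a_\Phi=\bigoplus_{\alpha\in\Phi}\affg_{-\alpha}.
\end{align*}
Then $\Phi$ is a finite set of real roots.

\begin{Lem}\label{Lem:singular}
Let $M$ be a weight module over $\affg$ on which $\affn_R$ acts locally
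finitely. Suppose that $\mu(\alpha^\vee)\notin\Z$ for all weights $\mu$ of $M$
and all $\alpha\in\Phi$. If $0\neq v\in M$ and $\affn_Rv=0$, then
$v\notin\mf a_\Phi M$.
\end{Lem}

\begin{proof}
We use induction on $|\Phi|$, the case $\Phi=\emptyset$ being trivial. If
$\Phi\neq\emptyset$, it contains a simple root $\alpha$ of $R$. Let
$\{e_\alpha,\alpha^\vee,f_\alpha\}$ be its $\mf{sl}_2$-triple. Take
$0\neq m\in M$ of weight $\mu$, and let $j$ be maximal with
$e_\alpha^jm\neq0$. Then
\begin{align*}
e_\alpha^{j+1}f_\alpha m=(j+1)\bigl(\mu(\alpha^\vee)+j\bigr)e_\alpha^jm\neq0 .
\end{align*}
So $e_\alpha f_\alpha$ is injective on $M$. Hence $f_\alpha$ is injective, and
$v\notin f_\alpha M$.

Since $(\ad f_\alpha)^4=0$ on $\affg$, we can invert $f_\alpha$ in $U(\affg)$.
For $x\in\affg$ we have
\begin{align}\label{eq:Ore}
xf_\alpha^{-1}=\sum_{i=0}^3f_\alpha^{-i-1}(\ad f_\alpha)^i(x),\qquad
f_\alpha^{-1}x=\sum_{i=0}^3(-\ad f_\alpha)^i(x)f_\alpha^{-i-1}.
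\end{align}
Consider the weight module $M'=M[f_\alpha^{-1}]/M$ and its nonzero vector
$v'=f_\alpha^{-1}v$. We check the hypotheses of the lemma for $M'$, $v'$ and
$R'=s_\alpha R$, for which $\Phi'=\Phi\setminus\{\alpha\}$.

We have $\affn_{R'}=\mf u\oplus\C f_\alpha$, where
$\mf u=\affn_R\cap\affn_{R'}$ is stable under $\ad f_\alpha$. Clearly
$f_\alpha v'=0$, and $\mf uv'=0$ by the first formula in \eqref{eq:Ore}. A
vector $m\in M$ is killed by all sufficiently long products of elements of
$\mf u$. So the same formula places $U(\mf u)f_\alpha^{-j}m$ inside a finite
sum of the finite-dimensional spaces $f_\alpha^{-i}U(\mf u)m$. As $f_\alpha$ is
locally nilpotent on $M'$, the action of $\affn_{R'}$ on $M'$ is locally
finite. Finally, the weights of $M'$ differ from weights of $M$ by integer
multiples of $\alpha$, so they remain non-integral on $\Phi'$.

By induction, $v'\notin\mf a_{\Phi'}M'$. Now
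$\mf a_\Phi=\C f_\alpha\oplus\mf a_{\Phi'}$, and $\mf a_{\Phi'}$ is stable
under $\ad f_\alpha$. By the second formula in \eqref{eq:Ore}, the map
$f_\alpha^{-1}:M\to M'$ sends $\mf a_\Phi M$ into $\mf a_{\Phi'}M'$. Therefore
$v\notin\mf a_\Phi M$.
\end{proof}

\subsection{Relations that exclude a point}
Let $y\in\h$ be dominant, and let $\g(j)$ be the $j$-eigenspace of $\ad y$.
Define subalgebras of $t^{-1}\g[t^{-1}]$ by
\begin{align*}
\mf a_>=\bigoplus_{1\leq m<j}\g(j)t^{-m},\qquad
\mf a_0=\bigoplus_{m\geq1}\g(m)t^{-m}.
\end{align*}
They are the parts on which $\ad(D+y)$ is positive and zero, respectively. We
say that $y$ is \emph{adapted} to $\xi\in\g$ if
\begin{align*}
\xi\in\bigoplus_{j\geq-1}\g(j)\qquad\text{and}\qquad
\g^\xi\subset\bigoplus_{j\leq0}\g(j).
\end{align*}

\begin{Lem}\label{Lem:point}
Let $N$ be a submodule of $V=\Vk$ that meets $c\vac+\mf a_>V$ for some nonzero
$c\in U(\mf a_0)$. If $y$ is adapted to $\xi$, then $\xi\notin X_{V/N}$.
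\end{Lem}

\begin{proof}
The shifted operators $x_{(m)}-(\xi|x)\delta_{m,-1}$ satisfy
\eqref{eq:relations} with $A=\g$ and $\omega(x,x')=(\xi|[x,x'])$. Give $V$
their order filtration, so that $F^{1/2}V=\ker\ev_\xi$. Choose a basis of $\g$
consisting of eigenvectors of $\ad y$. Let $Y_>$ and $Y_0$ be the resulting
bases of $\mf a_>$ and $\mf a_0$, and put $Y=Y_>\cup Y_0$.

By Lemma \ref{Lem:order}, $J=\gr N$ is a homogeneous ideal of the polynomial
ring $\gr V=\Sym(t^{-1}\g[t^{-1}])$, stable under the derivations described
there. The functionals $\omega(x,\cdot\,)$ are exactly those that vanish on
$\g^\xi$. Since $\g^\xi\subset\bigoplus_{j\leq0}\g(j)$, these derivations
include the partial derivatives with respect to all variables in $Y$. By
Taylor's formula,
\begin{itemize}
\item[($*$)] if an element of $J$ is expanded as a polynomial in $Y$, with
coefficients in the other variables, then all its coefficients lie in $J$.
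\end{itemize}

Identify $V$ with the polynomial ring by means of the PBW monomials in the
shifted operators, placing the factors from $Y_>$ on the left. The shift does
not change $\mf a_>$, because $(\xi|\g(j))=0$ for $j>1$. So $\mf a_>V$ becomes
the ideal $(Y_>)$, and $c\vac$ becomes a nonzero polynomial in $Y_0$. Each
$w\in c\vac+\mf a_>V$ contains all the monomials of $c\vac$, so its order is at
most that of $c\vac$. Choose $w\in N\cap(c\vac+\mf a_>V)$ of maximal order, and
let $\sigma\in J$ be its symbol.

Suppose that $\sigma\in(Y_>)$. By ($*$) we can write
$\sigma=\sum_{b\in Y_>}b\,\sigma_b$ with homogeneous $\sigma_b\in J$. Lift each
$\sigma_b$ to $w_b\in N$. Then $w-\sum_b b\,w_b$ lies in
$N\cap(c\vac+\mf a_>V)$ and has larger order than $w$, a contradiction.

So $\sigma$ has terms free of $Y_>$. They are terms of $c\vac$, and hence
involve only the variables $Y_0$. One of the coefficients of $\sigma$ in ($*$)
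is therefore a nonzero constant, and $1\in J$. This means that
$\ev_\xi(N)\neq0$, and \eqref{eq:fiber} finishes the proof.
\end{proof}

\subsection{Passage from the vacuum to other weights}
The next lemma also follows from the theorem of Malikov and Frenkel \cite{MF99}
that $\Irr\lam$ is a $V_k(\g)$-module. A comparison of weights proves it
directly.

\begin{Lem}\label{Lem:vacuum}
For $\lam\in Adm_+^k$ we have $X_{\Irr\lam}\subset X_{V_k(\g)}$.
\end{Lem}

\begin{proof}
Put $v=v_{k\Lambda_0}$, $n=n_{k\Lambda_0}$ and $Z=U(\g)v$. By \eqref{eq:N}, the
image of $Z$ in $\C[\g]$ generates the ideal defining $X_{V_k(\g)}$. So it
suffices to show that the span $L'$ of all $w_{(j)}\Irr\lam$, for $w\in Z$ and
$j\in\Z$, is zero.

As $t\g[t]Z=0$, we have $[x_{(i)},w_{(j)}]=(xw)_{(i+j)}$ for $x\in\g$. Hence
$L'$ is a submodule of $\Irr\lam$, and it is generated over
$t^{-1}\g[t^{-1}]$ by the spaces $w_{(j)}E_\lam$. So $L'\cap E_\lam$ is spanned
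by the spaces $o(w)E_\lam$, where $o(w)$ is the mode of $w$ that preserves the
degree.

The map $o:Z\to\End E_\lam$ is $\g$-equivariant, and $o(v)$ raises the
eigenvalues of $\gamma^\vee$ by $2n$. Since $\gamma^\vee$ is dominant, its
eigenvalues on $E_\lam$ lie between $-\lam(\gamma^\vee)$ and
$\lam(\gamma^\vee)$. But $n-\lam(\gamma^\vee)=n_\lam>0$. So $o(v)$ vanishes on
$E_\lam$, and then so does all of $o(Z)$. Thus $L'$ is a proper submodule of
$\Irr\lam$, and $L'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:admissible}}\label{sub:proof}
We first show that $\Nil[k]\subset X_{\Irr\lam}$. Let $f\in\Nil[k]$, with $h$
dominant, and put $y=h/2$. By \eqref{eq:height},
$\beta(D+y)=q-\gamma(y)>0$. So all eigenvalues of $D+y-\lam(D+y)$ on
$U(\g)v_\lam$ are negative. The map $\ev_f:\Weyl\lam\to E_\lam$ commutes with
$D+y$, because $f$ pairs nontrivially only with $\g(1)$. By \eqref{eq:N},
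$\ev_f(N_\lam)=\ev_f(U(\g)v_\lam)$, and this space does not contain the highest
weight vector of $E_\lam$. Hence $f\in X_{\Irr\lam}$ by \eqref{eq:fiber}.

For the opposite inclusion we may take $\lam=k\Lambda_0$, by Lemma
\ref{Lem:vacuum}. Suppose that $X=X_{V_k(\g)}$ is not contained in $\Nil[k]$.
We claim that there are $\xi\in X$ and a dominant $y$ adapted to $\xi$ with
$\gamma(y)=q$. There are two cases.
\begin{itemize}
\item $X$ contains an element that is not nilpotent. Being closed and
$G$-stable, $X$ contains its semisimple part, and hence some nonzero
$\xi\in\h$. Since $X$ is a cone and is stable under the Weyl group, we may
assume that the real part $\xi'$ of $\xi$ is nonzero and dominant. Then
$\gamma(\xi')>0$, as $\gamma$ involves every simple root. Take
$y=q\xi'/\gamma(\xi')$. We have $\xi\in\g^\xi\subset\g(0)$.
\item $X$ contains a nilpotent element $\xi=f$ with $h$ dominant and
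$\gamma(h)\geq2q$. Take $y=qh/\gamma(h)$. Then $f\in\g(-2q/\gamma(h))$, where
$2q/\gamma(h)\leq1$, and $\g^f\subset\bigoplus_{j\leq0}\g(j)$.
\end{itemize}

Now apply Lemma \ref{Lem:singular} to $V=\Vk$, to $v=v_{k\Lambda_0}$ and to the
standard set $R$ of positive roots, for which $\mf a_\Phi=\mf a_>$. The element
$D+y$ is nonnegative on $\alpha_1,\dots,\alpha_l$ and vanishes on $\beta$. By
(KW1), $\Phi$ contains no integral root of $k\Lambda_0$. The weights of $V$ are
congruent to $k\Lambda_0$ modulo the root lattice, so the hypothesis of the
lemma holds, and $v\notin\mf a_>V$.

Moreover $(D+y)v=0$, because $\beta(D+y)=0$. By the PBW theorem, the kernel of
$D+y$ on $V/\mf a_>V$ is the image of $U(\mf a_0)\vac$. Hence
$v\in c\vac+\mf a_>V$ for some nonzero $c\in U(\mf a_0)$. Lemma
\ref{Lem:point}, applied to $N_{k\Lambda_0}$, gives $\xi\notin X$. This
contradiction proves the theorem. \qed

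\subsection{The orbit $\Orb[k]$}
The following statement concerns only the nilpotent cone of $\g$. We recall its
proof, which is the one given in \cite{Ara15}.

\begin{Pro}\label{Pro:orbit}
The set $\Nil[k]$ is the closure of a single nilpotent orbit $\Orb[k]$.
\end{Pro}

\begin{proof}
By \cite{Geo04}, the variety $\{x\in\g;\ \pi(x)^{2q}=0\}$ is an orbit closure
when $\pi$ is the adjoint representation, and when $\pi$ is the smallest
nontrivial representation in type $G_2$ or $F_4$. This leaves $\gamma=\theta_s$
in types $B$ and $C$.

Let $f$ have Jordan type $d_1\geq d_2\geq\cdots$ in the natural representation.
In type $B$ we have $\gamma(h)=d_1-1$, so \eqref{eq:height} reads $d_1\leq2q$.
In type $C$ we have $\gamma(h)=\max(2d_1-4,\,d_1+d_2-2)$, so \eqref{eq:height}
reads $d_1\leq q+1$, $d_2\leq q$. In each case the condition says that the
Jordan type is dominated by one partition, namely $(2q,2q,\dots)$ or
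$(q+1,q,q,\dots)$, cut off at the appropriate size. Among the partitions of
type $B$ or $C$ dominated by a given partition there is a greatest one
\cite[Lemma 6.3.3]{CM93}. Its orbit is dense in $\Nil[k]$, since the closure
order is the dominance order.
\end{proof}

\subsection{$C_2$-cofiniteness}\label{sub:cofinite}

\begin{Th}\label{Th:cofinite}
Let $k$ be an admissible level and let $f\in\g$ be nilpotent.
\begin{enumerate}
\item For $\lam\in Adm_+^k$, the module $H^0_f(\Irr\lam)$ is nonzero if and
only if $f\in\overline{\Orb[k]}$. It is nonzero and $C_2$-cofinite if and only
if $f\in\Orb[k]$.
\item If $f\in\Orb[k]$, then the vertex algebras $H^0_f(V_k(\g))$ and
$\W_k(\g,f)$ are $C_2$-cofinite.
\end{enumerate}
\end{Th}

\begin{proof}
Theorem \ref{Th:admissible} and Proposition \ref{Pro:orbit} give
$X_{\Irr\lam}=\overline{\Orb[k]}$, so (1) is Corollary \ref{Co:reduction}. Let
$f\in\Orb[k]$. By (1) and Proposition \ref{Pro:right}, $H^0_f(V_k(\g))$ is a
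nonzero $C_2$-cofinite graded quotient of $\W^k(\g,f)$. It therefore maps onto
$\W_k(\g,f)$, which proves (2).
\end{proof}

\begin{Rem}
Theorem \ref{Th:cofinite} covers the minimal series principal $W$-algebras of
\cite{FKW92} and the exceptional $W$-algebras of \cite{KW08}. Indeed, as noted
in \cite{Ara15}, a comparison of the list of exceptional pairs in \cite{EKV09}
with the list of orbits in \cite{Geo04} shows that $f\in\Orb[k]$ for each of
them.
\end{Rem}

\end{document}
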